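\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\divi}{div}

\title{Index 1 covers and logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J17, 14E22, 14G17}

\begin{document}

\begin{abstract}
We give a short proof of Kawamata's theorem that index 1 covers of log
terminal surface pairs are canonical in characteristic $p \ne 2,3$.
We write down a generator of the log canonical sheaf of the cover, and
observe that it has no poles along exceptional divisors.
The section defining the cover need not be general.
\end{abstract}

\maketitle

\section{Introduction}

Let $(S,P)$ be the germ of a normal surface over an algebraically closed
field $k$ of characteristic $p \ge 0$, and let $D$ be a reduced divisor on
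it, possibly zero. On an embedded resolution $\mu\colon S' \to S$, the
numerical pull-back of $K_S+D$ has the form
\[
\mu^*(K_S+D) = K_{S'} + D' + E, \qquad E = \sum_j a_jC_j,
\]
where $D'$ is the strict transform of $D$ and the $C_j$ are the exceptional
curves. As in \cite{K2}, we call $(S,D)$ \emph{log terminal} if all $a_j<1$,
and \emph{canonical} if all $a_j \le 0$. Its \emph{index} is the least $r>0$
for which $r(K_S+D)$ is Cartier.

Let $\theta$ be a generator of $\cO_S(r(K_S+D))$. Given a non-zero rational
$2$-form $\theta_0$ on $S$, we define $\alpha \in L = k(S)$ and choose $t$ by
\[
\theta = \alpha\theta_0^r, \qquad t^r = \alpha .
\]
The \emph{index 1 cover} $\pi\colon T \to S$ associated to $\theta$ is the
normalization of $S$ in $L(t)$. When $\theta_0$ is replaced by $f\theta_0$
with $f \in L^*$, we replace $\alpha$ by $\alpha/f^r$ and $t$ by $t/f$, so
the cover stays the same. It is \'etale outside $P$ if $p \nmid r$ (this
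includes $p=0$), and inseparable if $p \mid r$. We prove the following.

\begin{theorem}\label{main}
Assume that $p \ne 2,3$ and that $(S,D)$ is log terminal of index $r$ at $P$.
Let $\pi\colon T \to S$ be the index 1 cover associated to any generator
$\theta$ of $\cO_S(r(K_S+D))$, and put $D_T = \pi^*D$. Then, near
$Q = \pi^{-1}(P)$, the divisor $D_T$ is reduced, $K_T+D_T$ is Cartier, and
$(T,D_T)$ is canonical.
\end{theorem}

For general $\theta$ this is due to Kawamata \cite[Theorem 1]{K2}. He
factors the inseparable part of $\pi$ into covers of degree $p$. For each of
them he computes discrepancies by the Rudakov--Shafarevich formula and an
induction on blow-ups, and he shows that a generality condition on $\theta$
passes to the next cover. For $D=0$ and $p>5$ there is a second proof, valid
for all $\theta$: the surface $S$ is strongly $F$-regular by Hara \cite{H},
hence so is $T$ by Carvajal-Rojas \cite[Theorem C]{C}. Related results on
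discrepancies of $p$-cyclic covers are obtained by Posva \cite{P} using
foliations. He also refers to work of Arima on index 1 covers, which we have
not consulted; we claim no priority for removing the generality assumption.

Our proof treats the whole cover in one step, and needs neither a canonical
divisor formula nor $F$-singularities. If $p \mid r$, then $d\alpha/\alpha$
is a nowhere vanishing logarithmic $1$-form on the minimal resolution.
Writing $\theta_0 = \eta \wedge d\alpha/\alpha$, we find that
$\pi^*\eta \wedge dt$ generates $\cO_T(K_T+D_T)$. This form is $t$ times a
logarithmic form, and $t$ vanishes along the exceptional divisors, so it has
no poles there.

The use of rationality, of congruences modulo $p$ on the dual graph, and of
the degree of a $1$-form on $\mathbb P^1$ is taken from \cite{K2}. The
exchange of $d\log t^p$ and $d\log t$ in top degree forms appears, for
$\mu_p$-quotients, in Matsumoto \cite[\S 2.3]{M}.

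\section{Proof of Theorem 1}

If $r=1$, then $T=S$ and the $a_j$ are integers less than $1$, so there is
nothing to prove. Let $r>1$, so that $P$ is a singular point. From now on
$\mu$ is the minimal resolution, $C=\sum_j C_j$ and $B = C+D'$. We shrink $S$
around $P$ whenever necessary. We use two standard facts, both valid in every
characteristic.

\begin{enumerate}
\item[(a)] (\cite[\S 9]{K1}, \cite[\S 3.3]{Ko}.) The divisor $B$ has simple
normal crossings, and $C_j \cong \mathbb P^1$ for all $j$. Either the dual
graph of $B$ is a chain, or $D=0$ and the graph consists of three chains, the
\emph{branches}, attached to a central vertex. In the second case, the
absolute values $d_1,d_2,d_3$ of the determinants of the intersection
matrices of the branches satisfy $d_i \ge 2$ and
$1/d_1+1/d_2+1/d_3>1$.

\item[(b)] A divisor on $S'$ of degree $0$ on every $C_j$ is principal over a
neighborhood of $P$.
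\end{enumerate}

Statement (b) holds for every rational singularity \cite[Theorem 12.1]{L}.
Moreover, $P$ is rational by Artin's criterion \cite[Theorem 3]{A}, because
the fundamental cycle $Z$ satisfies
$2p_a(Z)-2 = Z\cdot(Z-E) - Z\cdot D' < 0$,
all the coefficients of $Z-E$ being positive.

Put $m_j = r(1-a_j)$. These are positive integers, and the divisor of
$\theta$ as a section of $\cO_{S'}(r(K_{S'}+B))$ is $\sum_j m_jC_j$. Thus, if
we choose $\theta_0$ to generate $\cO_{S'}(K_{S'}+B)$ at a closed point
$q \in S'$, then
\begin{equation}\label{monomial}
\alpha = u\prod_{C_j \ni q} x_j^{m_j},
\end{equation}
where $u$ is a unit at $q$ and $x_j$ is a local equation of $C_j$.

In the next two lemmas we assume that $p \mid r$, so that $p \ge 5$.

\begin{lemma}\label{graph}
If $p \mid m_j$, then $C_j$ meets exactly two other components of $B$, and
both are exceptional curves $C_i$ with $p \nmid m_i$.
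\end{lemma}

\begin{proof}
Not all the $m_i$ are divisible by $p$. Otherwise the divisor
$\frac rp(K_{S'}+B) - \sum_i \frac{m_i}pC_i$ would be principal by (b), and
so would be its direct image $\frac rp(K_S+D)$, against the minimality of
$r$. Since $\sum_i m_iC_i \sim r(K_{S'}+B)$, we also have
\begin{equation}\label{kernel}
\sum_i m_i\,(C_i\cdot C_l) \equiv 0 \pmod p \qquad \text{for all } l.
\end{equation}

Suppose first that $C_j$ meets a curve $C_i$ with $p \nmid m_i$. By
\eqref{kernel} for $l=j$, it meets a second such curve. If it met a third
component of $B$, it would be the central vertex in (a), and these two curves
would lie in two different branches. Since $p \mid m_j$, the congruences
\eqref{kernel} show that the $m_i$ along either of these branches form a
non-zero vector in the kernel of its intersection matrix modulo $p$. Then $p$
divides two of $d_1,d_2,d_3$, and
\begin{equation}\label{sum}
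\frac1{d_1}+\frac1{d_2}+\frac1{d_3} \le \frac15+\frac15+\frac12 < 1,
\end{equation}
contrary to (a). Hence the lemma holds for such a curve $C_j$.

Now let $\Gamma$ be a connected component of $\bigcup_{p \mid m_l}C_l$. Since
$C$ is connected and $\Gamma \ne C$, it contains a curve $C_j$ of the kind
just treated. No neighbor of $C_j$ belongs to $\Gamma$, so $\Gamma = C_j$.
\end{proof}

Since $p \mid r$, the rational $1$-form $\omega = d\alpha/\alpha$ does not
depend on $\theta_0$.

\begin{lemma}\label{form}
After shrinking $S$, the form $\omega$ is a nowhere vanishing section of the
vector bundle $\Omega^1_{S'}(\log B)$.
\end{lemma}

\begin{proof}
By \eqref{monomial} we have locally
$\omega = du/u + \sum_j m_j\,dx_j/x_j$, which is a section of
$\Omega^1_{S'}(\log B)$. Its zero locus is closed and $\mu$ is proper, so it
suffices to show that there is no zero on any $C_j$.

If $p \nmid m_j$, this holds because the residue of $\omega$ along $C_j$ is
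the non-zero constant $m_j$.

If $p \mid m_j$, the term $m_j\,dx_j/x_j$ drops out. By Lemma \ref{graph},
$\omega$ restricts to a rational $1$-form on $C_j \cong \mathbb P^1$ with
exactly two poles, both simple. Having degree $-2$, this restriction has no
zeros. The two poles lie on curves covered by the first case. At any other
point $q \in C_j$ we have $\omega = du/u$, and $d(u|_{C_j})$ does not vanish
at $q$. Hence $dx_j/x_j$ and $\omega$ form a basis of
$\Omega^1_{S'}(\log B)$ at $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. We define a rational $2$-form $\tau$ on $T$ which is
independent of $\theta_0$.}

If $p \nmid r$, put $\tau = t\,\pi^*\theta_0$. If $p \mid r$, then
$\omega \ne 0$ by Lemma \ref{form}, so we can choose a rational $1$-form
$\eta$ on $S$ and define $\tau$ by
\[
\theta_0 = \eta\wedge\omega, \qquad \tau = \pi^*\eta\wedge dt .
\]
The form $\eta$ is unique modulo $L\omega$, and
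$\pi^*\omega = r\,dt/t = 0$. Hence $\tau$ does not depend on $\eta$.
Moreover, $\pi^*$ kills $\theta_0$, and with it every rational $2$-form on
$S$. Therefore the choice $f\theta_0$ leads to the same form:
\[
\pi^*(f\eta)\wedge d(t/f) = \tau - t\,\pi^*(\eta\wedge df/f) = \tau .
\]

\emph{Step 2. The divisor $D_T$ is reduced, and $\divi_T(\tau)+D_T=0$.}

Both assertions can be checked over $S \setminus \{P\} = S' \setminus C$. Let
$q$ be a closed point of this set, and choose $\theta_0$ to generate
$\cO_S(K_S+D)$ at $q$. Then $\alpha$ and $t$ are units over $q$. If
$p \nmid r$, then $\pi$ is \'etale over $q$, and we are done.

Let $p \mid r$. By Lemma \ref{form}, $d\alpha$ does not vanish at $q$. If
$q \in D$ and $x$ is a local equation of $D$, then $d\alpha$ and $dx$ are
even linearly independent at $q$, because $dx = x\cdot dx/x$ vanishes at $q$
as a section of $\Omega_S^1(\log D)$, while $d\alpha$ does not. In either
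case we obtain an \'etale map $(x,\alpha)\colon U \to \mathbb A^2$ on a
neighborhood $U$ of $q$, such that $D|_U = \divi(x^e)$ with $e=0$ or $1$. By
base change, $(x,t)$ is an \'etale map from
\[
\{t^r=\alpha\} \subset U \times \mathbb A^1
\]
to $\mathbb A^2$. This hypersurface is therefore smooth, so $\pi^{-1}(U)$ is
a connected component of it and has \'etale coordinates $(x,t)$. Writing
$\theta_0 = g\,x^{-e}dx\wedge\omega$ with $g$ a unit, we get
\[
D_T = \divi(x^e), \qquad \tau = g\,x^{-e}dx\wedge dt
\]
over $q$, which proves both assertions.

\emph{Step 3. The pair $(T,D_T)$ is canonical.}

Let $F$ be a prime divisor lying over $P$ on a resolution of $T$, and let
$R$ be the local ring at its generic point. By Step 2, $K_T+D_T$ is Cartier
and the discrepancy of $F$ is the order of $\tau$ along $F$. So we have to
show that $\tau$ has no pole along $F$.

Since $\mu$ is proper, $R$ has a center on $S'$, and it is contained in some
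$C_j$. Take a closed point $q$ of this center. Then $\cO_{S',q} \subset R$,
and $x_j$ vanishes along $F$. Choose $\theta_0$ to generate
$\cO_{S'}(K_{S'}+B)$ at $q$. As all exponents in \eqref{monomial} are
positive, $\alpha$ vanishes along $F$, and hence so does $t$.

If $p \nmid r$, we have $\tau/t = \pi^*\theta_0$. If $p \mid r$, we have
$\tau/t = \pi^*\eta\wedge dt/t$, and by Lemma \ref{form} we can take $\eta$
to be a section of $\Omega^1_{S'}(\log B)$ at $q$. Now
$\Omega^1_{S'}(\log B)$ is generated at $q$ by forms $df/f$, where $f$ is a
unit or a local equation of a component of $B$. Thus in both cases $\tau/t$
is an $R$-linear combination of forms
\[
\frac{df_1}{f_1}\wedge\frac{df_2}{f_2}, \qquad f_1,f_2 \in L(t)^* .
\]
Such a form has at most a simple pole along $F$: if $z$ is a uniformizer of
$R$, then each $df_i/f_i$ is the sum of a regular form and an integer
multiple of $dz/z$. Since $t$ vanishes along $F$, the form $\tau$ has no pole
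there.
\end{proof}

\begin{remark}
The assumption $p \ne 2,3$ was used only in \eqref{sum}. So the conclusion of
Theorem \ref{main} holds in every characteristic, unless $p \mid r$, the dual
graph has three branches, and $p$ divides two of $d_1,d_2,d_3$.
\end{remark}

\begin{example}
The counterexamples in \cite[Example 5]{K2} are of this excluded kind. The
first has $p=2$, $r=4$ and $(d_1,d_2,d_3)=(2,2,3)$. The second has $p=3$,
$r=9$ and $(d_1,d_2,d_3)=(2,3,3)$. The multiplicities $m_j$, beginning with
the central curve, are $(2,3,3,2)$ and $(3,6,5,7,4)$ respectively, so the
conclusion of Lemma \ref{graph} fails at the central curve.
\end{example}

\end{document}
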